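# On the Lorentz structure of pair creation in open-flavor strong decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $D/S$ ratios of $b_1\to\omega\pi$ and $a_1\to\rho\pi$ are studied for all five Lorentz structures of a current–current decay interaction, at leading nonrelativistic order. Neither a four-fermion limit nor oscillator wave functions are assumed. The kernel may have any positive spectral function, and the mesons may be exact eigenstates of a Coulomb-plus-linear potential. We prove that scalar, vector, axial and tensor interactions give four different sign patterns of the two ratios, and that a pseudoscalar interaction forbids $a_1\to\rho\pi$. The measured signs select the scalar, with no parameter to adjust. In a scalar–vector mixture they force the scalar amplitude to exceed the vector one in at least one partial wave of each decay. We also obtain a sharp bound on $D/S$ in the Cornell model, and an inequality between the two ratios for independent electric and magnetic kernels.

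## 1 Introduction

The potential quark model describes hadron spectra well, but the operator that creates the quark pair in a strong decay has not been derived from QCD. Most calculations use the ${}^3P_0$ model [1,2]. The $D/S$ ratios of the light axial mesons favor it over ${}^3S_1$ pair creation [3,4]. It has recently been related to lattice string breaking [5] and to Landau-gauge Green's functions [6], and compared with its relativistic version [7].

Microscopic models obtain the pair from the interquark force. The Cornell model uses the time component of a vector current [8]. Ackleh, Barnes and Swanson treated scalar confinement and one-gluon exchange (OGE) with oscillator wave functions, and found the scalar term dominant in most channels [9]. Segovia, Entem and Fernández applied a scalar–vector mixture to charmonium [10]. Li, Chen and Deng gave the gluon a mass and reduced both forces to four-fermion interactions [11]. From the two $D/S$ ratios they concluded that the scalar interaction should dominate.

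Each of these comparisons uses particular kernels and particular wave functions. The closest general result is due to Burns, Close and Thomas [12,13]. If the pair is a spin triplet and no initial spin flips, the $a_1$ ratio is $-1/2$ times the $b_1$ ratio. This relation does not fix the sign or size of either ratio. It holds equally for scalar and Cornell interactions, and it does not apply to forces with spin flip.

In this paper we turn the conclusion of Ref. [11] into inequalities that hold for whole classes of kernels and wave functions, and extend it from two Lorentz structures to five. The method is to write each amplitude as an integral of Gaussian overlaps over a positive measure. The integrands turn out to have fixed signs.

## 2 The Decay Model

We take the color-octet interaction

$$
H_I=\frac12\int d^3x\,d^3y\;K(|\mathbf x-\mathbf y|):\!\bar\psi\,\Gamma\tfrac{\lambda^a}{2}\psi(\mathbf x)\;\bar\psi\,\Gamma'\tfrac{\lambda^a}{2}\psi(\mathbf y)\!:\,, \tag{1}
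$$

where $\Gamma\otimes\Gamma'$ is one of

$$
1\otimes1,\qquad \gamma^\mu\otimes\gamma_\mu,\qquad \gamma^\mu\gamma_5\otimes\gamma_\mu\gamma_5,\qquad \tfrac12\sigma^{\mu\nu}\otimes\sigma_{\mu\nu},\qquad i\gamma_5\otimes i\gamma_5 .
$$

These are the scalar, vector, axial, tensor and pseudoscalar interactions. As in Refs. [9,11], we keep the leading order in $1/m$, where $m$ is the light-quark mass, and neglect final-state interactions. The spatial wave functions are spin independent. Thus $\pi,\rho,\omega$ share one function $\psi_S$, and $a_1,b_1$ share one function $\psi_P$.

We call a nonzero kernel *admissible* if its Fourier transform is

$$
K(q)=\int_{[0,\infty)} d\mu(s)\,e^{-s\mathbf q^2},\qquad \mu\ge0, \tag{2}
$$

and the overlap integrals below converge. This form includes:

- the four-fermion interaction, for which $s=0$;
- the Coulomb kernel;
- the massive kernels $(\mathbf q^2+M_g^2)^{-1}$ and $(\mathbf q^2+M_g^2)^{-2}$;
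- every spectral integral $\int d\varrho(M^2)/(\mathbf q^2+M^2)$ with $\varrho\ge0$.

For the wave functions we require

$$
\psi_S(\mathbf k)=\int d\nu_S(t)\,e^{-t\mathbf k^2},\qquad 
\psi_P(\mathbf k)=\mathbf e\cdot\mathbf k\int d\nu_P(t)\,e^{-t\mathbf k^2},\qquad \nu_S,\nu_P\ge0 . \tag{3}
$$

Here $\mathbf e$ is the orbital polarization. An oscillator function has the single value $t=1/(2\beta^2)$. The exact wave functions also have this form, as shown in Appendix A.1.

**Lemma.** *Let $H=\mathbf k^2/m+V$ or $H=2\sqrt{\mathbf k^2+m^2}+V$, with $V=v(r^2)\to\infty$ at large $r$. Suppose that $v'$ is completely monotone, and that the negative part of $V$ has form bound less than one relative to the kinetic energy. Then the lowest $S$- and $P$-wave eigenfunctions have the form (3).*

The Lemma covers $V=-4\alpha_s/(3r)+br+C$, with subcritical $\alpha_s$ in the relativistic case. It also covers $\ln r$ and $r^\gamma$ with $0<\gamma\le2$.

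Consider $A\to B+C$ in the rest frame of $A$. The initial quark has momentum $\mathbf k$. It scatters to $\mathbf k'$ and creates a quark $\mathbf k_3$ and an antiquark $\mathbf k_4$. Meson $B$ contains $\mathbf k'$ and $\mathbf k_4$ and has momentum $\mathbf p$. Let $\mathbf l$ and $\boldsymbol\kappa=\mathbf k-\mathbf p/2$ be the relative momenta in $B$ and $C$. Three vectors occur:

$$
\mathbf q=\mathbf k-\mathbf k'=\boldsymbol\kappa-\mathbf l,\qquad
\mathbf n=\mathbf k+\mathbf k'=\boldsymbol\kappa+\mathbf l+\mathbf p,\qquad
\mathbf w=\mathbf k_3-\mathbf k_4=\boldsymbol\kappa+\mathbf l-\mathbf p . \tag{4}
$$

For a linear combination $\mathbf O$ of them, rotational invariance defines two real numbers $F$ and $G$:

$$
\langle\mathbf O\rangle\equiv\int d^3\kappa\,d^3l\;K(q)\,\psi_P(\boldsymbol\kappa+\mathbf p/2)\,\psi_S(\boldsymbol\kappa)\,\psi_S(\mathbf l)\,\mathbf O
=F\,\mathbf e-G\,(\mathbf e\cdot\hat{\mathbf p})\,\hat{\mathbf p}. \tag{5}
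$$

Let $\boldsymbol\sigma_1$ act on the scattered line and $\boldsymbol\sigma_2$ on the pair. To leading order, the product of the two currents is

$$
\frac1{2m}\big[\boldsymbol\sigma_2\cdot\mathbf X+\boldsymbol\sigma_1\cdot\mathbf Y+i(\boldsymbol\sigma_1\times\boldsymbol\sigma_2)\cdot\mathbf Z\big]. \tag{6}
$$

Appendix A.2 shows that the four decay diagrams add up to a single overlap for each meson:

$$
\mathbf U_b=\langle\mathbf X+\mathbf Y\rangle\quad(b_1\to\omega\pi),\qquad 
\mathbf U_a=\langle\mathbf X+\mathbf Z\rangle\quad(a_1\to\rho\pi). \tag{7}
$$

The vectors are listed in Table 1. With $\delta=G/F$ for each decay, the $D/S$ ratios are

$$
D_1=\frac{\sqrt2\,\delta_b}{3-\delta_b}\quad(b_1),\qquad D_2=-\frac{\delta_a}{\sqrt2\,(3-\delta_a)}\quad(a_1). \tag{8}
$$

**Table 1.** The decay operators. The last two columns are derived in Section 3.

| Interaction | $\mathbf X$ | $\mathbf Y$ | $\mathbf Z$ | $\mathbf X+\mathbf Y$ | $\mathbf X+\mathbf Z$ | $\delta_b$ | $\delta_a$ |
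|---|---|---|---|---|---|---|---|
| scalar | $-\mathbf w$ | 0 | 0 | $-\mathbf w$ | $-\mathbf w$ | $+$ | $+$ |
| vector | $\mathbf q-\mathbf n$ | 0 | $-\mathbf q$ | $\mathbf q-\mathbf n$ | $-\mathbf n$ | $-$ | $-$ |
| axial | 0 | $\mathbf n-\mathbf q$ | $-\mathbf w$ | $\mathbf n-\mathbf q$ | $-\mathbf w$ | $-$ | $+$ |
| tensor | $\mathbf q$ | $-\mathbf w$ | $\mathbf n-\mathbf q$ | $\mathbf q-\mathbf w$ | $\mathbf n$ | $+$ | $-$ |
| pseudoscalar | 0 | $-\mathbf q$ | 0 | $-\mathbf q$ | 0 | $+$ | no decay |

Now insert (2) and (3) into (5), with Gaussian parameters $t_A,t_B,t_C$ for the three mesons. Define

$$
x=\frac{s}{s+t_B},\qquad g=t_C+x\,t_B,\qquad h=\frac{t_A\,g}{t_A+g},
$$

so that

$$
0\le x<1,\qquad 0<h<g. \tag{9}
$$

The $\mathbf l$ integration replaces $\mathbf l$ by $x\boldsymbol\kappa$, and $\mathbf O$ takes the form $\alpha\boldsymbol\kappa+\gamma\mathbf p$. The remaining integration (Appendix A.3) gives

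$$
F=\int d\omega\;\alpha,\qquad G=p^2\int d\omega\,\Big(\frac{\alpha h}2-\gamma g\Big). \tag{10}
$$

The measure is positive:

$$
d\omega=\frac{\pi^3}{2}\,\frac{e^{-hp^2/4}}{(s+t_B)^{3/2}(t_A+g)^{5/2}}\;d\mu(s)\,d\nu_P(t_A)\,d\nu_S(t_B)\,d\nu_S(t_C). \tag{11}
$$

**Table 2.** The integrands in (10). The signs follow from (9).

| $\mathbf O$ | $\alpha$ | $\gamma$ | $\alpha h/2-\gamma g$ | sign of $G$ |
|---|---|---|---|---|
| $\mathbf q$ | $1-x$ | 0 | $(1-x)h/2$ | $+$ |
| $\mathbf w$ | $1+x$ | $-1$ | $(1+x)h/2+g$ | $+$ |
| $\mathbf w-\mathbf q$ | $2x$ | $-1$ | $xh+g$ | $+$ |
| $\mathbf n$ | $1+x$ | $1$ | $(1+x)h/2-g$ | $-$ |
| $\mathbf n-\mathbf q$ | $2x$ | $1$ | $xh-g$ | $-$ |
| $\mathbf n+\mathbf q$ | $2$ | $1$ | $h-g$ | $-$ |

## 3 Results and Analysis

We use the same experimental averages as Ref. [11], namely $D_1=0.277\pm0.027$ and $D_2=-0.062\pm0.020$ [14]. By (8),

$$
\delta_b=0.49\pm0.04,\qquad \delta_a=0.24\pm0.07 . \tag{12}
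$$

Both decay momenta are close to $0.35$ GeV. When the two amplitudes are compared we use a common value $p=0.347$ GeV.

Our main result involves only the signs in (12).

**Result 1.** *For every admissible kernel, taken with either overall sign, for all wave functions of the form (3), and for every $p>0$, the signs of $\delta_b$ and $\delta_a$ are those in Table 1. Of the five interactions, only the scalar can give the measured signs.*

*Proof.* Each nonzero entry for $\mathbf X+\mathbf Y$ or $\mathbf X+\mathbf Z$ in Table 1 is, up to an overall sign, a row of Table 2. In every such row $\alpha\ge0$, and the integrand of $G$ has one strict sign. Since $d\omega$ is positive, $G/F$ has that sign. ∎

The case $F=0$ occurs only for $\mathbf n-\mathbf q$ and $\mathbf w-\mathbf q$ with a four-fermion kernel. Then $\delta_b$ is infinite and $D_1=-\sqrt2$. The vector interaction therefore always gives

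$$
-\sqrt2\le D_1<0,\qquad 0<D_2<1/\sqrt2 . \tag{13}
$$

No choice of gluon mass, spectral function or quark potential within our classes can change these signs. The wrong sign of $D_2$ persists even if $\pi$ and $\rho$ have different wave functions of the form (3), as shown after Eq. (A4).

Result 1 gives scalar dominance a precise meaning.

**Corollary.** *Let the interaction be the sum of a vector term with an admissible kernel and a scalar term with an arbitrary kernel $K_S$. Suppose that $D_1>0>D_2$. Then in each decay the scalar amplitude exceeds the vector amplitude in modulus in at least one of the two partial waves. If $-K_S$ is admissible, as in Ref. [11], this happens in the $S$ wave of both decays.*

*Proof.* In each decay the $S$ and $D$ amplitudes are fixed multiples of $F-G/3$ and $G$. The assumed signs mean that these two numbers have the same sign. For the vector term alone, Tables 1 and 2 give $F-G/3<0<G$.

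If both totals are positive, the scalar term must outweigh the vector term in $F-G/3$. If both are negative, it must outweigh it in $G$. When $-K_S$ is admissible the scalar term also has $G>0$, so only the first case occurs. ∎

Table 1 also restricts mixtures with no scalar term, provided they share one admissible kernel. Any combination of the vector and axial interactions, which are the chirally invariant ones, has $\mathbf U_b\propto\langle\mathbf n-\mathbf q\rangle$ and fails for the $b_1$. Any combination of vector, tensor and pseudoscalar has $\mathbf U_a\propto\langle\mathbf n\rangle$ and fails for the $a_1$. A scalar-free mixture thus needs an axial term together with a tensor or pseudoscalar term.

Such mixtures cannot all be excluded. For scalar + vector + tensor − axial − pseudoscalar, Table 1 gives $\mathbf X=\mathbf Y=-\mathbf Z=-4\mathbf l$. With a four-fermion kernel this averages to zero for every $S$-wave meson $B$, as one expects from the Fierz identity. In that limit the scalar interaction is indistinguishable, in these decays, from a combination of the other four.

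We turn to the Cornell interaction $\gamma^0\otimes\gamma^0$, for which $\mathbf U_a=\mathbf U_b=\langle\mathbf q\rangle$. A constant in $K(r)$ does not contribute to this overlap, because $\mathbf q\,\delta^3(\mathbf q)=0$. The confining kernel $K(r)=-\tfrac34br$ may therefore be treated as admissible here, with $K(q)=6\pi b/q^4=6\pi b\int_0^\infty s\,e^{-sq^2}ds$.

This interaction gives the observed signs, so it must be tested by the size of the ratios. Let $R_0$ and $R_1$ be the radial $S$- and $P$-wave functions in position space, and define

$$
\tau_P=\frac{\int R_1r^5dr}{10\int R_1r^3dr},\qquad
\tau_S=\frac{\int R_0r^4dr}{6\int R_0r^2dr},\qquad
\tau_S'=\frac{\int R_0r^6dr}{10\int R_0r^4dr}. \tag{14}
$$

Fourier transforming (3) shows that $\tau_P$, $\tau_S$ and $\tau_S'$ are the means of $t$ under $d\nu_P$, $d\nu_S$ and $t\,d\nu_S$, respectively.

**Result 2.** *For the Cornell interaction with any admissible kernel, linear confinement included,*

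$$
0<\delta_a=\delta_b\le\delta_*\equiv\frac{p^2}{2}\Big(\frac1{\tau_P}+\frac1{\tau_S+\tau_S'}\Big)^{-1}. \tag{15}
$$

*The bound is sharp.*

*Proof.* By Table 2, $\delta=\tfrac12p^2\,\mathbb E[h]$, where $\mathbb E$ is the mean with weight $(1-x)\,d\omega$. Relative to the product measure in (11), this weight is proportional to

$$
t_B\times(s+t_B)^{-5/2}(t_A+g)^{-5/2}e^{-hp^2/4}.
$$

Both $g$ and $h$ are nondecreasing in each of $t_A,t_B,t_C$. Apart from the first factor $t_B$, the weight therefore decreases in each of these variables.

Multiplying a measure by a decreasing function cannot raise its mean. Applying this to one variable at a time, with the others fixed, gives

$$
\mathbb E[t_A]\le\tau_P,\qquad \mathbb E[t_C]\le\tau_S,\qquad \mathbb E[t_B]\le\tau_S'.
$$

Also $h\le[t_A^{-1}+(t_B+t_C)^{-1}]^{-1}$, and the right side is concave and increasing in $t_A$ and $t_B+t_C$. Jensen's inequality now gives (15). Oscillator functions with $K=e^{-sq^2}$ approach equality as $s\to\infty$. ∎

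For a common oscillator parameter, $\delta_*=p^2/(6\beta^2)$. At $\beta=0.40$ GeV this gives $\delta_*=0.125$ and $D_1\le0.062$. The oscillator fits to Coulomb-plus-linear states in Ref. [9] have $\beta_S=0.316$ GeV and $\beta_P=0.274$ GeV. They give $\delta_*=0.24$ and $D_1\le0.124$. Both bounds are far below $0.277\pm0.027$. With a common $\beta$, no admissible kernel reaches the measured value unless $\beta\lesssim0.20$ GeV.

The electric and magnetic parts of a vector force need not have the same kernel. Consider

$$
K_E\,\gamma^0\otimes\gamma^0-K_M\,\gamma^i\otimes\gamma^i+K_S\,1\otimes1 , \tag{16}
$$

where $K_E$ and $K_M$ are admissible, $K_E$ may confine, and $K_S$ is arbitrary. Labeling each overlap by its kernel, we have

$$
\mathbf U_a=\langle\mathbf q\rangle_E-\langle\mathbf n+\mathbf q\rangle_M-\langle\mathbf w\rangle_S,\qquad 
\mathbf U_b=\mathbf U_a+\langle\mathbf q\rangle_M . \tag{17}
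$$

**Result 3.** *(i) If $K_S=0$ or $-K_S$ is admissible, then $\delta_a>0$ implies*

$$
0<\delta_b\le\max(\delta_a,\delta_*). \tag{18}
$$

*(ii) For arbitrary $K_S$, suppose that $\delta_a>0$ and $\delta_b>\max(\delta_a,\delta_*)$. Then the scalar $D$-wave amplitude of $a_1\to\rho\pi$ is opposite in sign to the total vector one and larger in modulus.*

*Proof.* By Table 2, both vector terms of $\mathbf U_a$ contribute positively to $G_a$. Let $F_f>0$ and $\delta_f$ refer to the spin-flip term $\langle\mathbf q\rangle_M$. Result 2 gives $0<\delta_f\le\delta_*$, and (17) gives

$$
F_b=F_a+F_f,\qquad \delta_bF_b=\delta_aF_a+\delta_fF_f . \tag{19}
$$

In case (i) we have $G_a>0$, so $\delta_a>0$ implies $F_a>0$. Then $\delta_b$ is a weighted mean of $\delta_a$ and $\delta_f$, which proves (18).

In case (ii), Eq. (19) gives $(\delta_b-\delta_a)F_a=(\delta_f-\delta_b)F_f<0$. Hence $G_a=\delta_aF_a<0$, although the vector part of $G_a$ is positive. ∎

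For either value of $\delta_*$ above, the data violate (18) by about three standard deviations, since $D_1+2D_2=0.153\pm0.048$. This disfavors every vector force of the form (16). It also disfavors the relative sign of the scalar and vector terms in Ref. [11], for all values of $M_g$, $\alpha_s$ and $b$.

Result 3 is less secure experimentally than Results 1 and 2, for three reasons.

- The earlier average $D_2=-0.108\pm0.016$ [15] violates (18) by only $1.5$ standard deviations.
- A purely scalar interaction has $\delta_a=\delta_b$, so it shows the same known tension with the data [12,13].
- If $\delta_*<\delta_a<\delta_b$, Eq. (19) gives $F_a/F_b=(\delta_b-\delta_f)/(\delta_a-\delta_f)>\delta_b/\delta_a$, and so $G_a/G_b>1$. With the spin and flavor factors of Ref. [9], the $D$-wave width of the $a_1$ must then exceed that of the $b_1$, which is about $10$ MeV. The central value of $D_2$ gives only $2.3$ MeV, even for a total width of $600$ MeV.

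Thus, for $\beta=0.40$ GeV, no interaction of the form (16) reproduces the central values of both ratios together with the widths. Results 1 and 2 are unaffected, since they do not use the magnitude of $D_2$.

Two kernels used in Ref. [9] are not covered so far: a growing kernel for the covariant interactions, and the transverse gluon projector. Appendix A.4 treats both for oscillator functions with a common $\beta$ and $p^2\le12\beta^2$. In that setting Result 1 also holds for $K(r)=br+S_0$ with $S_0\ge0$, so the signs separate scalar from covariant vector confinement. Result 3 holds with a transverse magnetic interaction and any admissible $K_M$.

The formulas agree with the published special cases. In the model of Ref. [11], put $y=2\alpha_sM_g^2/(3b)$. Then $\mathbf U_b\propto\langle\mathbf w-y(\mathbf n-\mathbf q)\rangle$ and $\mathbf U_a\propto\langle\mathbf w-y\mathbf n\rangle$, and Table 2 at $x=0$ gives

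$$
\delta_b=\frac{(5+4y)\,p^2}{8\beta^2},\qquad \delta_a=\frac{(5+3y)\,p^2}{8(1-y)\beta^2}.
$$

Substitution in (8) reproduces both analytic ratios of that paper. For a Coulomb kernel at small $p$, the Cornell interaction gives $D_1=17\sqrt2\,p^2/(360\beta^2)$, in agreement with Eqs. (47) and (48) of Ref. [9].

All these statements refer to leading order in $1/m$, and the corrections need not be small for light quarks. Covariant Bethe–Salpeter calculations with dressed quarks can obtain the observed signs from vector exchange [16]. They lie outside our hypotheses. Result 1 shows that their success cannot be reproduced at leading order by any admissible vector kernel with wave functions of the form (3).

## 4 Summary

We have analyzed $b_1\to\omega\pi$ and $a_1\to\rho\pi$ in the nonrelativistic current–current model, for every admissible kernel and for exact potential-model wave functions. The signs of the two $D/S$ ratios distinguish the five Lorentz structures, and the measured signs belong to the scalar interaction alone. In a scalar–vector mixture, these signs require the scalar term to dominate at least one partial wave of each decay.

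The Cornell interaction has the right signs, but obeys a sharp bound that lies a factor of two to four below the $b_1$ measurement for the usual meson sizes. Vector forces with independent electric and magnetic kernels obey inequality (18). A better measurement of the $a_1$ ratio would make this last test decisive.

## Appendix: Wave Functions, Amplitudes and Overlap Integrals

### A.1 Proof of the Lemma

We use the Trotter formula to carry a positivity property to the lowest state, as Brascamp and Lieb did for log-concavity [17]. The following standard facts are needed [18].

- A function on $(0,\infty)$ is completely monotone if and only if it is the Laplace transform of a positive measure.
- Such functions are closed under products and under finite pointwise limits.
- If $f'$ is completely monotone, then so is $e^{-\tau f}$ for every $\tau>0$.

Fix a solid harmonic $\mathcal Y$ of degree $\ell$. Let $\mathcal C$ be the closed convex cone in $L^2$ generated by $\mathcal Y(\mathbf k)e^{-tk^2}$, $t>0$. By the first two facts, $\mathcal C$ consists exactly of the square-integrable functions $\mathcal Y(\mathbf k)\phi(k^2)$ with $\phi$ completely monotone.

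Up to a phase common to all $t$, the Fourier transform of a generator is a positive multiple of $\mathcal Y(\mathbf r)e^{-r^2/4t}$. So $\mathcal C$ has the same description in position space. It is therefore preserved by multiplication with a bounded completely monotone function of either $k^2$ or $r^2$.

Both kinetic energies $E_{\rm kin}$ have completely monotone derivatives with respect to $k^2$. Hence $e^{-\tau E_{\rm kin}}$ preserves $\mathcal C$. The regularized potential $V_\epsilon=v(r^2+\epsilon)$ is bounded below, and $e^{-\tau V_\epsilon}$ also preserves $\mathcal C$. By the Trotter formula, so does $e^{-\tau H_\epsilon}$, where $H_\epsilon=E_{\rm kin}+V_\epsilon$.

As $\epsilon\downarrow0$, the forms of $H_\epsilon$ decrease to that of $H$ on a common domain. The semigroups then converge strongly [19], and $e^{-\tau H}\mathcal C\subset\mathcal C$.

The partial wave $\ell$ is equivalent to the radial problem in $3+2\ell$ dimensions. By the Perron–Frobenius theorem its lowest level $E_\ell$ is simple and has a positive radial function. As $\tau\to\infty$, the state $e^{-\tau(H-E_\ell)}\mathcal Y e^{-k^2}$ therefore converges to a nonzero multiple of that eigenfunction. The limit lies in $\mathcal C$. Taking $\ell=0,1$ proves the Lemma. ∎

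### A.2 Spin algebra

Use the spinors $u=(\chi,\ \boldsymbol\sigma\cdot\mathbf k\,\chi/2m)$ and $v=(\boldsymbol\sigma\cdot\mathbf k\,\eta/2m,\ \eta)$ in the Dirac representation, with $\boldsymbol\alpha=\gamma^0\boldsymbol\gamma$ and $\boldsymbol\Sigma=\gamma_5\boldsymbol\alpha$. The bilinears $\psi^\dagger M\psi$ reduce as follows.

| Row | $M$ | scattered line | pair |
|---|---|---|---|
| 1 | $\gamma^0$ | $1$ | $-\boldsymbol\sigma\cdot\mathbf w/2m$ |
| 2 | $1$ | $1$ | $\boldsymbol\sigma\cdot\mathbf q/2m$ |
| 3 | $\boldsymbol\alpha$ | $(\mathbf n-i\boldsymbol\sigma\times\mathbf q)/2m$ | $\boldsymbol\sigma$ |
| 4 | $\gamma_5$ | $\boldsymbol\sigma\cdot\mathbf n/2m$ | $1$ |
| 5 | $\boldsymbol\Sigma$ | $\boldsymbol\sigma$ | $(\mathbf q+i\boldsymbol\sigma\times\mathbf w)/2m$ |
| 6 | $\gamma^0\boldsymbol\Sigma$ | $\boldsymbol\sigma$ | $-(\mathbf w+i\boldsymbol\sigma\times\mathbf q)/2m$ |
| 7 | $i\gamma^0\boldsymbol\alpha$ | $(i\mathbf q+\boldsymbol\sigma\times\mathbf n)/2m$ | $i\boldsymbol\sigma$ |
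| 8 | $i\gamma^0\gamma_5$ | $i\boldsymbol\sigma\cdot\mathbf q/2m$ | $i$ |

Multiply the two entries in each row. The scalar interaction is row 1, the vector is row 2 minus row 3, the axial is row 4 minus row 5, the tensor is row 6 minus row 7, and the pseudoscalar is row 8. This gives $\mathbf X,\mathbf Y,\mathbf Z$ in Table 1.

Represent a spin singlet by the matrix $\Phi=1$ and a triplet by $\Phi=\boldsymbol\sigma\cdot\boldsymbol\epsilon$. A term $O_1\otimes O_2$ of (6) contributes $\frac12\mathrm{Tr}[\Phi_C^\dagger O_2\Phi_B^\dagger O_1\Phi_A]$. Let $\boldsymbol\epsilon$ be the polarization of the final vector meson. Summing $O_2\Phi_B^\dagger O_1$ over the terms of (6), and dropping $1/2m$, gives

$$
\begin{aligned}
&\boldsymbol\sigma\cdot(\mathbf X+\mathbf Y+2\mathbf Z) &&(B=\pi),\\
&\boldsymbol\epsilon^*\cdot(\mathbf X+\mathbf Y-2\mathbf Z)+i\boldsymbol\sigma\cdot[(\mathbf X-\mathbf Y)\times\boldsymbol\epsilon^*] &&(B=\rho,\omega).
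\end{aligned}\tag{A1}
$$

For the $b_1$, $\Phi_A=1$ and the two traces are

$$
\boldsymbol\epsilon^*\cdot(\mathbf X+\mathbf Y+2\mathbf Z),\qquad \boldsymbol\epsilon^*\cdot(\mathbf X+\mathbf Y-2\mathbf Z). \tag{A2}
$$

For the $a_1$, $\Phi_A=\boldsymbol\sigma\cdot\boldsymbol\epsilon_A$ and they are

$$
i\boldsymbol\epsilon^*\cdot[(\mathbf X+\mathbf Y+2\mathbf Z)\times\boldsymbol\epsilon_A],\qquad -i\boldsymbol\epsilon^*\cdot[(\mathbf X-\mathbf Y)\times\boldsymbol\epsilon_A]. \tag{A3}
$$

The overlaps (5) are even in $\mathbf p$. The two flavor factors are equal for $b_1\to\omega\pi$ and opposite for $a_1\to\rho\pi$. By charge conjugation, the two diagrams in which the antiquark scatters double the result. Diagrams in which the created pair forms one meson vanish by color.

Up to a common factor, and with a subscript naming meson $B$, we obtain

$$
\begin{aligned}
\mathbf U_b&=\tfrac12\langle\mathbf X+\mathbf Y+2\mathbf Z\rangle_\pi+\tfrac12\langle\mathbf X+\mathbf Y-2\mathbf Z\rangle_\omega,\\
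\mathbf U_a&=\tfrac12\langle\mathbf X+\mathbf Y+2\mathbf Z\rangle_\pi+\tfrac12\langle\mathbf X-\mathbf Y\rangle_\rho .
\end{aligned}\tag{A4}
$$

For equal $S$-wave functions this is (7). For unequal ones, the vector interaction has $\mathbf U_a=-\frac12\langle\mathbf n+\mathbf q\rangle_\pi-\frac12\langle\mathbf n-\mathbf q\rangle_\rho$. Table 2 holds for any three positive measures, so again $\delta_a<0$.

Write $\mathbf U=\mathsf U\mathbf e$ with $\mathsf U=F\,\mathbb 1-G\,\hat{\mathbf p}\hat{\mathbf p}$. The $b_1$ helicity amplitudes are $(H_1,H_0)=(F,\ F-G)$.

For the $a_1$, coupling to $J=1$ replaces $\epsilon_{A\,i}\,e_j$ by a multiple of $\varepsilon_{ijk}E_k$, where $\mathbf E$ is the total polarization. The amplitude becomes proportional to $\boldsymbol\epsilon^*\cdot(\mathrm{tr}\,\mathsf U-\mathsf U)\mathbf E$, so $(H_1,H_0)\propto(2F-G,\ 2F)$. The relation $D/S=\sqrt2\,(H_1-H_0)/(2H_1+H_0)$ then gives (8).

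### A.3 The Gaussian overlap

The $\mathbf l$ integral is

$$
\int d^3l\;e^{-t_Bl^2-s(\boldsymbol\kappa-\mathbf l)^2}\,\{1,\ \mathbf l\}=\Big(\frac{\pi}{s+t_B}\Big)^{3/2}e^{-xt_B\kappa^2}\,\{1,\ x\boldsymbol\kappa\}.
$$

The remaining Gaussian $e^{-t_Ak^2-g\kappa^2}$ has integral $[\pi/(t_A+g)]^{3/2}e^{-hp^2/4}$. Its variance per component is $\sigma^2=1/[2(t_A+g)]$. Its means are $\bar{\mathbf k}=g\sigma^2\mathbf p$ and $\bar{\boldsymbol\kappa}=-t_A\sigma^2\mathbf p$. Therefore

$$
\overline{(\mathbf e\cdot\mathbf k)(\alpha\boldsymbol\kappa+\gamma\mathbf p)}=\sigma^2\Big[\alpha\,\mathbf e-\Big(\frac{\alpha h}2-\gamma g\Big)(\mathbf e\cdot\mathbf p)\,\mathbf p\Big].
$$

This proves (10) and (11) for compactly supported measures. Each integrand in Table 2 has one sign, so the support can be enlarged by monotone convergence.

### A.4 Confining and transverse kernels

In this subsection $t_A=t_B=t_C=t=1/(2\beta^2)$ and $tp^2\le6$.

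**Confining kernels.** Let

$$
K(r)=S_0+\int d\varrho(\lambda)\,(1-e^{-\lambda r^2}),\qquad S_0\ge0,\quad\varrho\ge0 .
$$

The linear potential has $d\varrho\propto\lambda^{-3/2}d\lambda$. For the kernel $e^{-\lambda r^2}$ we have $s=1/(4\lambda)$, and the weight (11) is proportional to

$$
W(x)=x^{3/2}(2+x)^{-5/2}\exp\Big[-\frac{tp^2}{4}\,\frac{1+x}{2+x}\Big].
$$

A constant kernel corresponds to $x=1$. On $0<x\le1$,

$$
\frac{d\ln W}{dx}=\frac{3-x}{x(2+x)}-\frac{tp^2}{4(2+x)^2}>0 .
$$

Put $\zeta=2+x$. For $\mathbf w$, $\mathbf w-\mathbf q$, $\mathbf n$ and $\mathbf n-\mathbf q$, the values of $|\alpha h/2-\gamma g|/t$ are

$$
\frac{(\zeta-1)(3\zeta-1)}{2\zeta},\qquad \frac{2(\zeta-1)^2}{\zeta},\qquad \frac{\zeta^2-1}{2\zeta},\qquad \frac{2(\zeta-1)}{\zeta}.
$$

All four increase with $x$, and so do the corresponding values of $\alpha$. Hence $|F|$ and $|G|$ increase with $x$. The kernel $1-e^{-\lambda r^2}$ gives the value at $x=1$ minus the value at $x$, which has the signs of Table 2.

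This proves the first four rows of Table 1 for these kernels. The vanishing of the pseudoscalar $a_1$ amplitude is independent of the kernel.

**Transverse kernels.** With the projector $\mathsf P=\mathbb 1-\hat{\mathbf q}\hat{\mathbf q}$ in the magnetic term, the spin-flip amplitude is unchanged. The vector $\mathbf n$ is replaced by $\mathsf P\mathbf n=2\mathsf P\mathbf k$. The proof of Result 3 therefore goes through if $G<0$ for $\mathbf O=2\mathsf P\mathbf k+\mathbf q$.

Integrate over $\mathbf k$ at fixed $\mathbf q$. The mean of $\mathbf k$ is $(\mathbf p+\mathbf q)/3$ and its variance is $1/(6t)$. The remaining weight is proportional to $K(q)e^{-2tq^2/3-\xi z}$, where $z=\hat{\mathbf p}\cdot\hat{\mathbf q}$ and $\xi=tpq/3$. The overlap matrix is

$$
\mathsf M_{ij}=\frac{\mathsf P_{ij}}{3t}+\frac13\Big(\frac23\mathsf P\mathbf p+\mathbf q\Big)_i(\mathbf p+\mathbf q)_j .
$$

The integrand of $G$ is

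$$
\tfrac12\big(\mathrm{tr}\,\mathsf M-3\,\hat{\mathbf p}\cdot\mathsf M\hat{\mathbf p}\big)=\Big(\frac1{3t}-\frac{q^2}3\Big)P_2(z)-\frac29p^2(1-z^2)-\frac{pq}3\,z(2-z^2).
$$

Averaging with $e^{-\xi z}$ turns $P_2$, $1-z^2$, $z$ and $z(1-z^2)$ into $i_2$, $2i_1/\xi$, $-i_1$ and $-2i_2/\xi$. Here $i_\ell(\xi)$ are the modified spherical Bessel functions. With $c_j=\xi^{2j}/[2^jj!\,(2j+3)!!]$, their series are

$$
\frac{i_1}{\xi}=\sum_jc_j,\qquad i_2=\sum_j\frac{\xi^2c_j}{2j+5}=\sum_j2j\,c_j .
$$

The angular average is then

$$
\sum_{j\ge0}c_j\Big\{p^2\Big[\frac{7tq^2}{27(2j+5)}-\frac49\Big]+q^2\Big[\frac{tp^2}9-\frac{2j}3\Big]\Big\}. \tag{A5}
$$

An admissible $K(q)$ is positive and nonincreasing. Under the weight $K(q)\,q^{2j+2}e^{-2tq^2/3}dq$, the mean of $tq^2$ is therefore at most $3(2j+3)/4$.

For $j\ge1$, the mean of the first square bracket is below $7/36-4/9<0$. The second bracket is nonpositive because $tp^2\le6$. For $j=0$, the mean of the whole brace is at most $p^2(7/60-4/9+1/4)=-7p^2/90$. Hence $G<0$.

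As a check, take a Coulomb kernel and small $p$. Then (A5) gives $241/51$ for the ratio of the transverse and color-Coulomb $D$-wave amplitudes of the $a_1$. This agrees with Eq. (45) of Ref. [9].
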